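\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\call}{{\cal L}}
\newcommand{\cald}{{\cal D}}
\newcommand{\calh}{{\cal H}}
\newcommand{\calv}{{\cal V}}
\newcommand{\Ver}{{\rm Vert}}
\newcommand{\Hor}{{\rm Hor}}
\newcommand{\hor}{{\rm hor}}
\newcommand{\lag}{\langle}
\newcommand{\rg}{\rangle}
\def\qed{\rule{2.3mm}{2.3mm}}

\begin{document}

\title{\bf On the local structure of Dirac manifolds:\\ one matrix and one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Dufour and Wade on the local structure
of Dirac manifolds. Their normal form is obtained by inverting one coordinate
projection. It presents the Dirac structure as the graph of one skew-symmetric
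matrix, and integrability becomes one cyclic identity for this matrix.
From these two facts we deduce the parity of the leaves, the existence and
uniqueness of the transverse Poisson structure, and both directions of the
correspondence with Vorobjev's geometric data.
\end{abstract}

\section{Introduction}

A {\em Dirac structure} on a manifold $M$ is a maximal isotropic subbundle
$L\subset TM\oplus T^*M$ whose space of sections is stable under the Courant
bracket. The notion is due to Courant and Weinstein \cite{CW,C90}, and it
covers closed 2-forms, Poisson tensors and foliations.

\medskip
Dufour and Wade \cite{DW} found a normal form for $L$ near an arbitrary point.
They used it to attach a transverse Poisson structure to each pre-symplectic
leaf, and to describe $L$ near a leaf by geometric data, extending results of
Weinstein \cite{We83} and Vorobjev \cite{V01}. They reach the normal form by four
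successive changes of frame, and treat integrability in nine lemmas.

The closest later work is that of Vaisman \cite{Va}. He starts from the open
condition $L\cap(\Ver\oplus\Ver^\circ)=0$, where $\Ver$ is tangent to a foliation
transverse to the leaf. He then constructs a horizontal distribution, splits $L$
along it, proves that the pieces are smooth, and analyzes three types of Courant
brackets with a bigraded exterior calculus. Wade \cite{Wa} also computes the
brackets type by type. Brahic and Fernandes \cite{BF08,BF15} follow the same
construction and list the four components of the Courant tensor, omitting the
calculations. The splitting theorems of \cite{Bl,BLM,FM} go further in another
direction, since they also simplify $L$ by gauge transformations.

\medskip
We keep the open condition of \cite{Va,BF08} and dispense with the constructions
that follow it. In Section 3, the normal frame is simply the inverse image of the
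standard basis of $\mathbb R^n$ under a coordinate projection. Its coefficients
form a skew-symmetric matrix $(c_{\mu\nu})$. If $\rho_\mu$ denotes the vector
part of the $\mu$-th section of the frame, then $L$ is integrable exactly when
$$\rho_\mu(c_{\nu\sigma})+\rho_\nu(c_{\sigma\mu})+\rho_\sigma(c_{\mu\nu})=0 .$$
This takes a two-line computation, in which tangent and transverse directions
need not be distinguished. The four equations of geometric data are the four
blocks of this identity, so no further Courant bracket has to be computed.

\medskip
The ingredients have precedents. Representing a linear Dirac structure by such a
matrix is familiar in control theory \cite{BC}. The coordinate expression for the
bracket in Section 2 is standard (see for instance \cite{HZ}). The cyclic identity
is a coordinate form of the Maurer--Cartan equation of Liu, Weinstein and Xu
\cite[Theorem 6.1]{LWX}, and geometric data are treated as one element of a graded
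Lie algebra in \cite{CF,CM}. The flow argument in Section 4 is that of \cite{DW}.
Our contribution is the short route from these ideas to the theorems. It needs
neither that graded algebra nor any result of the papers just cited.

\medskip
Section 2 fixes the conventions. The normal form is Theorem \ref{normal}.
The other main results of \cite{DW} are Theorems \ref{unique}, \ref{data} and
\ref{converse}.

\section{Preliminaries}

Let $M$ be a smooth manifold of dimension $n$. On $TM\oplus T^*M$ we use the
pairing and the Courant bracket
$$\lag (X,\xi),(Y,\eta)\rg=\xi(Y)+\eta(X),\qquad
[(X,\xi),(Y,\eta)]=([X,Y],\ \call_X\eta-i_Yd\xi).$$
An {\em almost Dirac structure} is an isotropic subbundle $L$ of rank $n$, so that
$L=L^\perp$. It is a {\em Dirac structure} if $\Gamma(L)$ is closed under the
bracket. We write $\cald$ for the projection of $L$ to $TM$, and $W^\circ$ for
the annihilator of a subspace $W$.

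For a Dirac structure, each point lies on a {\em pre-symplectic leaf}, that is, a
maximal connected immersed submanifold $P$ with $TP=\cald|_P$ \cite{C90}. This
fact enters the statements below. Remark {\bf c)} of Section 3 recovers it from
the cyclic identity.

\medskip
In a chart, let $X\cdot f$ be the componentwise derivative of a section $f$ along
a vector field $X$.

\begin{prop}\label{tensor}
Let $L$ be an almost Dirac structure on the domain of a chart. For sections
$e=(X,\xi)$, $f=(Y,\eta)$, $g=(Z,\zeta)$ of $L$,
\begin{equation}\label{T}
\lag[e,f],g\rg=\lag X\cdot f,g\rg+\lag Y\cdot g,e\rg+\lag Z\cdot e,f\rg .
\end{equation}
Moreover, $L$ is Dirac if and only if this vanishes on all triples taken from one
frame of $L$.
\end{prop}

\noindent{\it Proof:} We have $[X,Y]=X\cdot Y-Y\cdot X$ and
$$(\call_X\eta)(Z)=(X\cdot\eta)(Z)+\eta(Z\cdot X),\qquad
d\xi(Y,Z)=(Y\cdot\xi)(Z)-(Z\cdot\xi)(Y).$$
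Hence $\lag[e,f],g\rg=\lag X\cdot f,g\rg-\lag Y\cdot e,g\rg+\lag Z\cdot e,f\rg$,
and differentiating $\lag e,g\rg=0$ along $Y$ gives (\ref{T}). By isotropy, each
term on the right of (\ref{T}) is $C^\infty$-linear in $e,f,g$. Since
$L=L^\perp$, the last assertion follows.\hfill\qed

\section{The normal form}

In a chart $(x,y)=(x_1,\dots,x_r,y_1,\dots,y_s)$, let $\Ver$ be the span of the
$\partial_{y_j}$. Consider the projection of $TM\oplus T^*M$ onto $\mathbb R^n$
given by
$$\kappa(X,\xi)=\big(dx_1(X),\dots,dx_r(X),\
\xi(\partial_{y_1}),\dots,\xi(\partial_{y_s})\big).$$
Its kernel is $K=\Ver\oplus\Ver^\circ$.

\begin{prop}\label{open}
Let $L$ be an almost Dirac structure. If $T_mM=\cald_m\oplus\Ver_m$, then
$\kappa:L_q\to\mathbb R^n$ is an isomorphism for all $q$ near $m$.
\end{prop}

\noindent{\it Proof:} Let $(X,\xi)\in L_m\cap K_m$. Then
$X\in\cald_m\cap\Ver_m=0$, so $\xi$ annihilates $\cald_m$ by isotropy. It also
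annihilates $\Ver_m$, so $\xi=0$. As $L$ has rank $n$, the map $\kappa|_L$ is
invertible at $m$, and therefore near $m$.\hfill\qed

\begin{thm}\label{normal}
Let $L$ be a Dirac structure on $M$, and $P$ the leaf through a point $m_0$.
There is a chart $(x,y)$ on a neighborhood $U$ of $m_0$ such that $\{y=0\}$ is an
open neighborhood of $m_0$ in $P$, equal to $U\cap P$ if $P$ is embedded, and such
that $L|_U$ has a frame
\begin{equation}\label{frame}
\begin{aligned}
\calh_i&=\Big(\partial_{x_i}+\sum_{k=1}^sX_{ik}\,\partial_{y_k},\ \
\sum_{k=1}^r\alpha_{ik}\,dx_k\Big), &&1\le i\le r,\\
\calv_j&=\Big(\sum_{k=1}^sZ_{jk}\,\partial_{y_k},\ \
dy_j+\sum_{k=1}^r\beta_{jk}\,dx_k\Big), &&1\le j\le s,
\end{aligned}
\end{equation}
with $X_{ik}=Z_{jk}=0$ on $\{y=0\}$. In fact, every chart in which $\{y=0\}$ is an
open subset of $P$ carries such a frame on a neighborhood of $\{y=0\}$.
\end{thm}

\noindent{\it Proof:} Such charts exist because $P$ is an immersed submanifold.
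Along $\{y=0\}$ the $\partial_{x_i}$ span $\cald$, so Proposition \ref{open}
applies there. Let $\calh_1,\dots,\calh_r,\calv_1,\dots,\calv_s$ be the sections
of $L$ that $\kappa$ sends to the standard basis of $\mathbb R^n$. This says
precisely that they have the form (\ref{frame}). On $\{y=0\}$ their vector parts
are tangent to $P$, so $X_{ik}=Z_{jk}=0$ there.\hfill\qed

\medskip
To express integrability, we treat the two kinds of sections alike. Put
$$(\varepsilon_1,\dots,\varepsilon_n)=(\partial_{x_1},\dots,\partial_{x_r},dy_1,\dots,dy_s),$$
$$(\varepsilon^1,\dots,\varepsilon^n)=(dx_1,\dots,dx_r,\partial_{y_1},\dots,\partial_{y_s}).$$
Both families are constant and isotropic,
$\lag\varepsilon_\mu,\varepsilon^\nu\rg=\delta_\mu^\nu$, and the $\varepsilon^\nu$
span $K$. The frame (\ref{frame}) reads
\begin{equation}\label{matrix}
e_\mu=\varepsilon_\mu+\sum_\nu c_{\mu\nu}\,\varepsilon^\nu,\qquad
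(c_{\mu\nu})=\begin{pmatrix}(\alpha_{ik})&(X_{ik})\\ (\beta_{jk})&(Z_{jk})\end{pmatrix}.
\end{equation}
Thus subbundles complementary to $K$ correspond bijectively to $n\times n$
matrices of smooth functions. Let $\rho_\mu$ be the vector part of $e_\mu$.

\begin{prop}\label{cyclic}
The span of the $e_\mu$ is almost Dirac if and only if $(c_{\mu\nu})$ is
skew-symmetric. In that case it is Dirac if and only if, for all $\mu,\nu,\sigma$,
$$J_{\mu\nu\sigma}:=\rho_\mu(c_{\nu\sigma})+\rho_\nu(c_{\sigma\mu})
+\rho_\sigma(c_{\mu\nu})=0 .$$
\end{prop}

\noindent{\it Proof:} We have $\lag e_\mu,e_\nu\rg=c_{\mu\nu}+c_{\nu\mu}$ and
$\lag\rho_\mu\cdot e_\nu,e_\sigma\rg=\rho_\mu(c_{\nu\sigma})$. Now apply
Proposition \ref{tensor}.\hfill\qed

\medskip
Assume that the matrix is skew-symmetric. Let $X_i$ be the vector part of
$\calh_i$, and set
$$\Pi=\sum_{j<k}Z_{jk}\,\partial_{y_j}\wedge\partial_{y_k},\qquad
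\{f,g\}=\Pi(df,dg),\qquad \Pi^\sharp df=\{f,\cdot\,\}.$$
Below, c.p.\ denotes the terms obtained by cyclic permutation.

\begin{cor}\label{four}
The span of the $e_\mu$ is Dirac if and only if, for all $i,j,k$,
$$\begin{array}{llll}
(1^\circ)&\Pi\mbox{ is a Poisson tensor},\qquad&(2^\circ)&\call_{X_i}\Pi=0,\\[1mm]
(3^\circ)&X_i\alpha_{jk}+{\rm c.p.}=0,&(4^\circ)&[X_i,X_j]=\Pi^\sharp d\alpha_{ij}.
\end{array}$$
\end{cor}

\noindent{\it Proof:} Write $\bar k=r+k$. Then
$$\rho_i=X_i,\quad \rho_{\bar k}=\{y_k,\cdot\,\},\quad c_{ij}=\alpha_{ij},\quad
c_{i\bar k}=X_iy_k,\quad c_{\bar\jmath\bar k}=\{y_j,y_k\}.$$
Since $J$ is totally skew-symmetric, it has four blocks:
\begin{align*}
J_{\bar\imath\bar\jmath\bar k}&=\{y_i,\{y_j,y_k\}\}+{\rm c.p.},\\
J_{i\bar\jmath\bar k}&=X_i\{y_j,y_k\}-\{y_j,X_iy_k\}-\{X_iy_j,y_k\},\\
J_{ijk}&=X_i\alpha_{jk}+{\rm c.p.},\\
J_{ij\bar k}&=X_iX_jy_k-X_jX_iy_k-\{\alpha_{ij},y_k\}.
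\end{align*}
Their vanishing is $(3^\circ)$ together with the $y$-components of $(1^\circ)$,
$(2^\circ)$ and $(4^\circ)$. The components involving some $dx_l$ vanish
identically, because $\{x_l,\cdot\,\}=0$ and $X_ix_l$ is constant.\hfill\qed

\begin{cor}
On a connected Dirac manifold, the leaves are either all even-dimensional or all
odd-dimensional.
\end{cor}

\noindent{\it Proof:} By (\ref{frame}), $\dim\cald=r+{\rm rank}(Z_{jk})$ on $U$.
A skew-symmetric matrix has even rank, so the parity of $\dim\cald$ is locally
constant.\hfill\qed

\medskip
\noindent{\bf Remarks.}

\noindent{\bf a)} The equality $U\cap P=\{y=0\}$ is stated in \cite{DW} for every
leaf. When $P$ is not embedded, it has to be read as in Theorem \ref{normal}. For
example, if $F$ is tangent to a foliation of the 2-torus by lines of irrational
slope, then the leaves of $F\oplus F^\circ$ are dense.

\smallskip
\noindent{\bf b)} The case $r=0$ needs no separate treatment. It shows that $L$ is
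the graph of a Poisson tensor near a leaf reduced to a point. It also shows that
the graph of a bivector field is Dirac exactly when the bivector field is Poisson.

\smallskip
\noindent{\bf c)} Propositions \ref{open} and \ref{cyclic} and Corollary
\ref{four} do not use leaves, and they imply that leaves exist. Choose a chart in
which the $\partial_{x_i}$ span $\cald_m$, so that $m$ lies in the zero set $N$ of
$\Pi$. By $(2^\circ)$, the flow $\phi^i_t$ of $X_i$ preserves $N$. By $(4^\circ)$,
$[X_i,X_j]=0$ on $N$, so $(\phi^i_t)^*X_j=X_j$ on $N$. Hence
$\psi(t)=\phi^1_{t_1}\circ\cdots\circ\phi^r_{t_r}(m)$ lies in $N$ and satisfies
$\partial\psi/\partial t_j=X_j\circ\psi$. The $X_j$ form a basis of $\cald$ on
$N$, so $\psi$ parametrizes an integral manifold. Any integral manifold through
$m$ has dimension $r$ and is tangent to the $X_i$, so its germ at $m$ is this one.
These germs glue to form the leaves.

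\section{The transverse Poisson structure}

\subsection{Restriction to a transversal}

Let $P$ be a leaf of a Dirac structure $L$. A {\em transversal} at $m\in P$ is a
submanifold $Q$ through $m$ with $T_mM=T_mP\oplus T_mQ$. The structure induced on
$Q$ is defined pointwise by
$$L_Q=\{(X,\xi|_{TQ})\ |\ (X,\xi)\in L,\ X\in TQ\}.$$

\begin{thm}\label{exist}
Near $m$, $L_Q$ is the graph of a Poisson tensor $\Pi_Q$ with $\Pi_Q(m)=0$. If $Q$
is a slice $\{x={\rm const}\}$ of a chart as in Theorem \ref{normal}, then
$\Pi_Q=\Pi|_Q$.
\end{thm}

\noindent{\it Proof:} In a chart as in Theorem \ref{normal}, $Q$ is near $m$ a
graph $x=g(y)$. Replacing $x$ by $x-g(y)$ makes it a slice. The elements of $L$
whose vector part is tangent to a slice are the combinations of the $\calv_j$.
So $L_Q$ is spanned by the $(\Pi^\sharp dy_j,dy_j)$ and is the graph of $\Pi|_Q$.
This tensor is Poisson by $(1^\circ)$ and vanishes at $y=0$.\hfill\qed

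\subsection{Independence of the transversal}

\begin{thm}\label{unique}
Let $Q$ and $Q'$ be transversals at points $a$ and $b$ of the same leaf $P$. Then
the germs of $(Q,\Pi_Q)$ at $a$ and of $(Q',\Pi_{Q'})$ at $b$ are isomorphic.
\end{thm}

\noindent{\it Proof:} If $P$ is a point, the two germs coincide. Otherwise, since
$P$ is connected, we may assume that $a$ and $b$ lie in one coordinate ball
$\{y=0\}$ of $P$. By comparing with a third transversal, we may also assume that
$a\ne b$.

Write $Q$ and $Q'$ as graphs $x=a+g(y)$ and $x=b+h(y)$ with $g(0)=h(0)=0$. Take a
smooth function $\lambda(x)$ equal to $0$ near $a$ and to $1$ near $b$. The map
$$(x,y)\longmapsto\big(x-(1-\lambda(x))\,g(y)-\lambda(x)\,h(y),\ y\big)$$
is the identity on $\{y=0\}$ and has invertible differential there. It is
therefore a chart on a neighborhood of the compact segment $[a,b]$. In this chart
$Q$ and $Q'$ are, near $a$ and $b$, the slices $\{x=a\}$ and $\{x=b\}$.

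Apply Theorem \ref{normal} to this chart and put $X=\sum_i(b_i-a_i)X_i$. The
segment is an integral curve of $X$, so the time-one flow of $X$ is defined near
$a$ and sends $a$ to $b$. It adds $b-a$ to $x$, so it carries $Q$ to $Q'$. By
$(2^\circ)$ it preserves $\Pi$, so it carries $\Pi_Q$ to $\Pi_{Q'}$.\hfill\qed

\section{Dirac structures and geometric data}

\noindent{\bf Definition.} Let $p:E\to P$ be a vector bundle, or an open subset of
one, and put $\Ver=\ker dp$. A {\em triple} $(\gamma,\Pi,\mathbb F)$ on $E$
consists of an Ehresmann connection $\gamma$, with horizontal bundle $\Hor$ and
horizontal lift $\hor$, a section $\Pi$ of $\Lambda^2\Ver$, and a section
$\mathbb F$ of $p^*\Lambda^2T^*P$. Following \cite{DW}, we call the triple
{\em geometric data} if, for all vector fields $u,v,w$ on $P$,
\begin{itemize}
\item[(i)] $\Pi$ is a Poisson tensor;
\item[(ii)] $\call_{\hor(u)}\Pi=0$;
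\item[(iii)] $\partial_\gamma\mathbb F(u,v,w):=
\big(\hor(u)\,\mathbb F(v,w)-\mathbb F([u,v],w)\big)+{\rm c.p.}=0$;
\item[(iv)] $[\hor(u),\hor(v)]-\hor[u,v]=\Pi^\sharp d\big(\mathbb F(u,v)\big)$.
\end{itemize}

\begin{thm}\label{data}
Let $P$ be an embedded leaf of a Dirac structure $L$, with a tubular neighborhood
$p:E\to P$. Then $L$ determines geometric data on a neighborhood of $P$ in $E$.
\end{thm}

\noindent This theorem and its converse follow from one lemma. As before, put
$K=\Ver\oplus\Ver^\circ$. To a triple we associate
\begin{equation}\label{L}
L(\gamma,\Pi,\mathbb F)=\big\{\big(\hor(u)+\Pi^\sharp\xi,\ \
p^*(i_u\mathbb F)+\xi\big)\ \big|\ u\in p^*TP,\ \xi\in\Hor^\circ\big\}.
\end{equation}

\begin{lemma}\label{dict}
Formula (\ref{L}) is a bijection from triples onto almost Dirac structures $L$ on
$E$ with $L\cap K=0$. Geometric data correspond exactly to Dirac structures.
\end{lemma}

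\noindent{\it Proof:} In a chart with $p(x,y)=x$, a triple has components
$$\hor(\partial_{x_i})=\partial_{x_i}+\sum_kX_{ik}\,\partial_{y_k},\qquad
\Pi(dy_j,dy_k)=Z_{jk},\qquad
\mathbb F(\partial_{x_i},\partial_{x_k})=\alpha_{ik}.$$
Setting $\beta_{ji}=-X_{ij}$, we see that a triple is the same thing as a
skew-symmetric matrix (\ref{matrix}). The forms $dy_j+\sum_i\beta_{ji}\,dx_i$ span
$\Hor^\circ$, so (\ref{L}) is spanned by the frame (\ref{frame}). By Proposition
\ref{cyclic}, we have a bijection over each such chart. Formula (\ref{L}) does not
involve the chart, so the local inverses agree on overlaps and the bijection is
global.

Conditions (ii)--(iv) are $C^\infty(P)$-linear in $u,v,w$, because
$\Pi^\sharp d(p^*f)=0$ for $f\in C^\infty(P)$. We may therefore test them on the
$\partial_{x_i}$, and then (i)--(iv) are the conditions $(1^\circ)$--$(4^\circ)$
of Corollary \ref{four}.\hfill\qed

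\medskip
\noindent{\it Proof of Theorem \ref{data}:} Along $P$ we have
$TE=\cald\oplus\Ver$. By Proposition \ref{open}, $L\cap K=0$ on a neighborhood of
$P$, and Lemma \ref{dict} applies there.\hfill\qed

\begin{thm}\label{converse}
For all geometric data $(\gamma,\Pi,\mathbb F)$ on a vector bundle $E\to P$, the
subbundle (\ref{L}) is a Dirac structure on $E$.
\end{thm}

\noindent{\it Proof:} This is the other direction of Lemma \ref{dict}.\hfill\qed

\begin{cor}
This Dirac structure is the graph of a Poisson tensor if and only if $\mathbb F$
is nondegenerate.
\end{cor}

\noindent{\it Proof:} Since $T^*E=\Ver^\circ\oplus\Hor^\circ$, the projection of
(\ref{L}) to $T^*E$ is bijective exactly when $u\mapsto i_u\mathbb F$ is. In that
case (\ref{L}) is the graph of a bivector field, which is Poisson by Remark
{\bf b)} of Section 3.\hfill\qed

\end{document}
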